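\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Okounkov bodies at a point determine the variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

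\begin{abstract}
We prove a Torelli theorem for local positivity in dimension at least two. If an isomorphism between formal germs of smooth projective varieties matches the infinitesimal Okounkov bodies of two big divisors, then it extends to a birational map under which the divisors are locally numerically equivalent. For ample divisors it extends to an isomorphism. The proof rests on a sharp Schwarz lemma for formal isomorphisms. We also show that the Seshadri constants along the subschemes supported at one point determine a polarized variety, and that for a fixed Hilbert polynomial data of bounded order suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$. To a big divisor $D$ and an admissible flag
$$
Y_\bullet:\ X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n=\{x\},
$$
the construction of Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK} attaches a convex body $\Delta_{Y_\bullet}(D)\subseteq\R^n$, the \emph{Okounkov body}. It records the successive orders of vanishing along $Y_\bullet$ of the effective divisors equivalent to $D$.

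Jow \cite{Jow} proved that these bodies, taken over all flags, determine the numerical class of $D$. Flags lying over a fixed point $x$ detect local positivity, such as the moving Seshadri constant \cite{KL}. The exact information that they carry about $D$ was found by Ro\'e \cite{Roe} for surfaces and by Choi--Park--Won \cite{CPW} in general. Write the divisorial Zariski decomposition as $D=P+N_x+N_x^c$, where $N_x$ consists of the components of the negative part through $x$. Two divisors are \emph{numerically equivalent near $x$}, written $D\equiv_xD'$, if $P\equiv P'$ and $N_x=N_x'$. By \cite[Theorem A]{CPW}, this holds exactly when their Okounkov bodies agree for all infinitesimal flags over $x$.

In these results the variety is given in advance. However, infinitesimal flags can be described in terms of the formal germ at $x$, and all smooth germs of dimension $n$ are isomorphic. So it makes sense to compare divisors on different varieties.

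\begin{question}
How much of the variety $X$ itself is remembered by the Okounkov bodies of one divisor at one point?
\end{question}

We show that for $n\geq2$ they remember as much as they possibly can. A \emph{pointed variety} $(X,x)$ will mean a smooth complex projective variety of dimension at least two with a closed point. We write $K=\C(X)$ and $R=\widehat{\cO}_{X,x}$, with maximal ideal $\m$, and use primes for a second pointed variety.

\begin{definition}
An \emph{infinitesimal model} of $(X,x)$ is a smooth blow-up $f\colon\widetilde X\to X$ of an $\m$-primary ideal. An \emph{infinitesimal flag at $x$} is an admissible flag $Y_\bullet$ on such a model with $f(Y_1)=\{x\}$. A \emph{formal isomorphism} from $(X,x)$ to $(X',x')$ is a $\C$-algebra isomorphism $\varphi\colon R\to R'$.
\end{definition}

A formal isomorphism is given by arbitrary, possibly divergent, power series. It carries infinitesimal flags $Y_\bullet$ and divisorial valuations $v$ centered at $x$ to the same kinds of objects $\varphi Y_\bullet$ and $\varphi v$ at $x'$. For $v=\ord_{Y_1}$, the projection of $\Delta_{Y_\bullet}(D)$ to the first axis is the interval $[\sigma(D;v),\mu(D;v)]$, where
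$$
\sigma(D;v)=\inf\{v(G)\mid D\equiv G\geq0\},\qquad
\mu(D;v)=\sup\{v(G)\mid D\equiv G\geq0\}.
$$

\begin{theoremalpha}\label{A}
Let $D,D'$ be big divisors on pointed varieties $(X,x),(X',x')$, and let $\varphi$ be a formal isomorphism. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is induced by a birational map $g\colon X\dashrightarrow X'$ which is an isomorphism near $x$, and $D\equiv_xD'$ on a smooth common model that leaves a neighborhood of $x$ unchanged.
\item $\Delta_{Y_\bullet}(D)=\Delta_{\varphi Y_\bullet}(D')$ for every infinitesimal flag $Y_\bullet$ at $x$.
\item $\sigma(D;v)=\sigma(D';\varphi v)$ and $\mu(D;v)=\mu(D';\varphi v)$ for every divisorial valuation $v$ centered at $x$.
\end{enumerate}
If they hold and $D,D'$ are ample, then $g$ is an isomorphism and $g^*D'\equiv D$.
\end{theoremalpha}

The case $X=X'$, $\varphi=\mathrm{id}$ is the theorem of Choi--Park--Won quoted above. Theorem~\ref{A} fails for curves, where the bodies depend only on the degree.

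We deduce Theorem~\ref{A} from an inequality. Using $\varphi$, regard $K$ and $K'$ as subfields of $\Frac R$. Call $\varphi$ \emph{algebraic} if every element of $K'$ is algebraic over $K$. In that case the degrees $d=[KK':K]$ and $d'=[KK':K']$ are finite.

\begin{theoremalpha}[Schwarz lemma]\label{B}
Let $D,D',\varphi$ be as in Theorem~\ref{A}, and put
$$
\lambda=\sup_v\frac{\mu(D';\varphi v)}{\mu(D;v)},\qquad
\lambda'=\sup_v\frac{\mu(D;v)}{\mu(D';\varphi v)},
$$
where $v$ runs over the divisorial valuations centered at $x$. Then $\varphi$ is algebraic if and only if $\lambda<\infty$. In this case
$$
\lambda^n\vol(D)\geq d^{\,n-1}d'\vol(D')
\qquad\text{and}\qquad \lambda\lambda'\geq dd'.
$$
\end{theoremalpha}

In particular, a formal isomorphism with $\lambda\lambda'<2$ is already birational. Both inequalities are sharp for all $d,d'$ (Example~\ref{sharp}).

For ample divisors we can dispense with the formal isomorphism and use Seshadri constants in place of Okounkov bodies. Let $\mathcal H(X,x)$ be the set of finite subschemes supported at $x$, ordered by inclusion. For $L$ ample and $Z\in\mathcal H(X,x)$ with ideal $\fa$, the \emph{Seshadri constant} $\eps(L;Z)=\eps(L;\fa)$ is the largest $t$ such that $L-tE$ is nef on the blow-up of $\fa$, where $E$ is the exceptional Cartier divisor (see \cite{CEL}).

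\begin{theoremalpha}\label{C}
Let $L,L'$ be ample divisors on pointed varieties $(X,x),(X',x')$. Let $\theta\colon\mathcal H(X,x)\to\mathcal H(X',x')$ be an isomorphism of ordered sets with $\eps(L;Z)=\eps(L';\theta Z)$ for all $Z$. Then $\theta$ is induced by an isomorphism of schemes $g\colon X\to X'$ with $g(x)=x'$ and $g^*L'\equiv L$. If $\theta$ comes from a formal isomorphism, then $g$ is an isomorphism over $\C$.
\end{theoremalpha}

Thus one real function on an abstract ordered set determines the variety, up to the unavoidable action of $\operatorname{Aut}(\C)$. In Theorem~\ref{finite} we show further that, for ample line bundles with a given Hilbert polynomial, it is enough to match the bodies or the Seshadri constants approximately and up to a bounded order.

The closest earlier results are those of \cite{Jow,Roe,CPW}. Okounkov bodies have also been used to detect an invariant of the variety, the Picard number of a surface \cite{MNR}. Our theorems resemble the Cartan--Fubini theorem of Hwang--Mok \cite{HM}, which extends local maps preserving minimal rational tangents on certain Fano manifolds, and the reconstruction of varieties from their Zariski topology \cite{KLOS}. Detecting algebraicity of a formal germ through the growth of vanishing orders is a classical idea; see Bost \cite{Bost}. We take from \cite{Jow} the use of complete intersection curves to recover a numerical class, and from \cite{CPW} the device of passing to a general point of the exceptional divisor.

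The proof has three steps. First, local positivity tells which formal hypersurfaces are algebraic and measures their Zariski closures. Second, a formal isomorphism that preserves algebraic hypersurfaces is a branch of a finite correspondence. Third, the Zariski closure of a transported hypersurface contains its images under \emph{all} branches of the correspondence. This makes the degrees $d,d'$ visible at the single point $x$.

Section~\ref{local} carries out the first step. Section~\ref{formal} contains the second, together with the algebra needed for Theorem~\ref{C}. The three theorems are proved in Section~\ref{proofs}, and Section~\ref{order} treats finite order.

Divisors have real coefficients unless stated otherwise. A \emph{model} of $X$ is a smooth projective variety with a birational morphism to $X$. We keep the same letter for a divisor and its pull-back to a model.

\section{Formal germs and local positivity}\label{local}

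Fix a pointed variety $(X,x)$ of dimension $n$ and a very ample divisor $A$, with respect to which degrees are taken. Every divisorial valuation centered at $x$ is given by a prime divisor on an infinitesimal model, by \cite[Lemma 2.45]{KM} and resolution of singularities. The base change of the model to $\Spec R$ depends only on the ideal blown up. This is how formal isomorphisms transport valuations and flags.

A \emph{smooth formal subvariety} $\Gamma\subseteq\Spec R$ is defined by part of a system of formal coordinates $z_1,\dots,z_n$. It is \emph{algebraic in $X$} if its Zariski closure $\overline\Gamma\subseteq X$ has the same dimension as $\Gamma$. The closure may have other branches at $x$. For $D$ big and $Z$ a prime divisor on $X$, we put
$$
\mu(D;Z)=\mu(D;\ord_Z)=\sup\{t\mid D-tZ\text{ is pseudoeffective}\}>0.
$$

\begin{lemma}\label{hyp}
Let $D$ be big and $\Gamma=\{z_1=0\}$. Let $v_k$ be the monomial valuation with weights $(k,1,\dots,1)$ in the coordinates $z_1,\dots,z_n$. Then
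$$
\lim_{k\to\infty}\frac{\mu(D;v_k)}{k}=
\begin{cases}\mu(D;\overline\Gamma)&\text{if $\Gamma$ is algebraic,}\\ 0&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
For a prime divisor $G$, the numbers $v_k(G)/k$ decrease to $\ord_\Gamma G$. As $G$ is analytically reduced, this limit is $1$ if $G=\overline\Gamma$ and $0$ otherwise. We show that the convergence is uniform relative to $\deg G$.

If $g_1,\dots,g_n$ generate an $\m$-primary ideal, its colength is at least $\frac1k\prod_i v_k(g_i)$. Indeed, substituting $z_1=u^k$ multiplies the colength by $k$ and turns $v_k$ into the ordinary order. Apply this to two distinct prime divisors $G_1,G_2$ through $x$ and $n-2$ general members of $|A|$ through $x$. They meet properly, so
$$
v_k(G_1)\,v_k(G_2)\leq k\,(G_1\cdot G_2\cdot A^{n-2})\leq ck\deg G_1\deg G_2.
$$
The constant $c$ depends only on $(X,A)$, because the pseudoeffective classes of degree one form a compact set.

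Given $\delta>0$, choose $k_0>c/\delta^2$. At most one prime divisor $G$ satisfies $v_{k_0}(G)/k_0>\delta\deg G$. Use monotonicity for the other prime divisors and convergence for this one. For all large $k$ we get
$$
\ord_\Gamma G\leq v_k(G)/k\leq\ord_\Gamma G+\delta\deg G
$$
for every prime divisor $G$, hence for every effective divisor $G$. Now take the supremum over the effective $G\equiv D$.
\end{proof}

There is a dual statement for curves. For an irreducible curve $C$, let $\ord_C\fa$ be the degree of the divisor cut out by an $\m$-primary ideal $\fa$ on the normalization of $C$. Then $\eps(L;\fa)=\inf_{C\ni x}(L\cdot C)/\ord_C\fa$.

\begin{lemma}\label{curve}
Let $L$ be ample, $\gamma=\{z_2=\dots=z_n=0\}$, and $\fa_k=(z_1^k,z_2,\dots,z_n)$. Then
$$
\lim_{k\to\infty}k\,\eps(L;\fa_k)=
\begin{cases}L\cdot\overline\gamma&\text{if $\gamma$ is algebraic,}\\ \infty&\text{otherwise.}\end{cases}
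$$
\end{lemma}

\begin{proof}
Put $\rho_k(C)=(\ord_C\fa_k)/k$. Since $\fa_k=(z_2,\dots,z_n)+\m^k$, a computation on each branch shows that $\rho_k(C)$ decreases to $1$ if $C=\overline\gamma$ and to $0$ otherwise. It therefore suffices to prove the following claim for $W=X$: given $\delta>0$ and an irreducible closed $W\subseteq X$, there is $k$ with $\rho_k(C)\leq\delta\deg C$ for all irreducible curves $C\subseteq W$ other than $\overline\gamma$.

We use induction on $\dim W$. The claim is clear if $\dim W\leq1$. Otherwise the image of $H^0(X,eA)$ in $H^0(W,eA|_W)$ has dimension at least $\binom{e+2}{2}$. For large $e$ this exceeds $k=\lceil e/\delta\rceil$, the colength of $\fa_k$. So some $s\in H^0(X,\cO(eA)\otimes\fa_k)$ does not vanish on $W$. If $C\not\subseteq\{s=0\}$, then $\ord_C\fa_k\leq e\deg C\leq\delta k\deg C$. The remaining curves lie in the finitely many components of $W\cap\{s=0\}$, and we conclude by induction after increasing $k$.
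\end{proof}

\section{Formal isomorphisms and correspondences}\label{formal}

We first pass from algebraic subvarieties to algebraic functions.

\begin{lemma}\label{ratio}
Let $z_1,\dots,z_n$ be formal coordinates at $x$. Assume one of the following:
\begin{enumerate}
\item $\Gamma_a=\{z_2=az_1\}$ is algebraic for every $a\in\C$.
\item The curves $\gamma_a=\{z_j=a_jz_1,\ 2\leq j\leq n\}$, for $a\in\Q^{n-1}$, are algebraic and their closures have bounded degree.
\end{enumerate}
Then $z_2/z_1$ is algebraic over $K$.
\end{lemma}

\begin{proof}
Choose local parameters $y_1,\dots,y_n\in\cO_{X,x}$ with $y_1\equiv z_1$ modulo $\m^2$. We use the following remark. If a matrix over $\C[a]$ with finitely many columns has nonzero kernel at a Zariski dense set of points $a$, then it has nonzero kernel over $\C[a]$, since its maximal minors vanish identically.

(1) For each $a$, some nonzero polynomial in $y$ vanishes on $\Gamma_a$. As $\C$ is uncountable, there is $e$ such that the degree can be taken at most $e$ for infinitely many $a$. Restriction to $\Gamma_a$ is a specialization of the injective homomorphism
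$$
R\longrightarrow\C[a][[z_1,z_3,\dots,z_n]],\qquad z_2\mapsto az_1.
$$
By the remark, some nonzero polynomial $Q(a,y)$ vanishes in the target. Hence $Q(z_2/z_1,y)=0$. The $y_i$ are algebraically independent, so $z_2/z_1$ is algebraic over $\C(y)$.

(2) Use the injective homomorphism $R\to\C[a_2,\dots,a_n][[z_1]]$ with $z_j\mapsto a_jz_1$. For $i\geq2$, the rational functions $y_1,y_i$ have bounded degree on $\overline\gamma_a$, so they satisfy there a polynomial relation of bounded degree. The remark gives a nontrivial relation $Q_i(a,y_1,y_i)=0$ in the target. The elements $a_2,\dots,a_n,y_1$ are algebraically independent, because $y_1=z_1+O(z_1^2)$. Thus $\C(a,y)$ has transcendence degree $n$, and $a_2=z_2/z_1$ is algebraic over $\C(y)$.
\end{proof}

\begin{proposition}\label{alg}
Identify $R$ and $R'$ by a ring isomorphism $\varphi$.
\begin{enumerate}
\item Suppose that $\varphi$ is $\C$-linear and that every smooth formal hypersurface algebraic in $X'$ is algebraic in $X$. Then $\varphi$ is algebraic.
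\item Let $L,L'$ be ample. Suppose that every smooth formal curve algebraic in $X'$ is algebraic in $X$, and that the $L$-degree of its closure in $X$ equals the $L'$-degree of its closure in $X'$. Then $\varphi(\C)=\C$. After conjugating $X'$ by an automorphism of $\C$ to make $\varphi$ linear, $\varphi$ is algebraic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_n\in\cO_{X',x'}$ be any local parameters. In case (1), Lemma~\ref{ratio}(1) applies to them. In case (2), write $z_j=s_j/s_0$ with $s_j$ sections of a very ample line bundle on $X'$. The germ at $x'$ of the preimage under $z$ of a line through the origin is cut out by $n-1$ hyperplanes. Its closure therefore has bounded degree, and Lemma~\ref{ratio}(2) applies.

In both cases $z_2/z_1$ is algebraic over $K$. So is $(z_2+z_1^2)/z_1$, for the same reason, and hence so is $z_1$. By symmetry all $z_j$ are algebraic over $K$. This proves that $\varphi$ is algebraic when it is linear.

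It remains to show in case (2) that the field of constants $\C'\subseteq R$ of $X'$ is the field of constants $\C\subseteq R$ of $X$. Both map isomorphically to the residue field, so it suffices to prove $\C'\subseteq\C$. Let $0\neq c\in\C'$. The argument above applies to $z_1,cz_2,z_3,\dots,z_n$, so $c$ is algebraic over $K$. Let $Y$ be the normalization of $X$ in $K(c,z_2/z_1)$. Since $R$ is normal, $\Spec R\to X$ lifts to $Y$. For $k\geq1$ and $a\in\Q^{n-1}$, consider
$$
\gamma_{k,a}=\{z_2=a_2c^kz_1,\quad z_j=a_jz_1\ \text{ for } j\geq3\}.
$$
These are preimages of lines defined over $\C'$. Their closures in $X'$, hence in $X$, hence in $Y$, are curves of degree bounded independently of $k$ and $a$.

A nonzero element of $R$ does not vanish on $\gamma_{k,a}$ when $k$ is fixed and $a$ is general. For such $a$, the functions $z_2/z_1$ and $c$ therefore restrict to rational functions on the closure of $\gamma_{k,a}$ in $Y$. The first has degree at most a constant independent of $k,a$, and it equals $a_2c^k$. Fix $k$ larger than this constant. Then $c$ is constant on $\gamma_{k,a}$, equal to its value $c_0\in\C$ at the closed point. As this holds for general $a$, we get $c=c_0$.
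\end{proof}

\begin{lemma}\label{corr}
Let $\varphi$ be an algebraic formal isomorphism. There is a pointed variety $(Y,y)$ with function field $KK'$ and with morphisms
$$
(X,x)\xleftarrow{\ p\ }(Y,y)\xrightarrow{\ q\ }(X',x')
$$
which are \'etale at $y$ and induce $\varphi$. They have degrees $d$ and $d'$, and $(p,q)\colon Y\to X\times X'$ is birational onto its image.
\end{lemma}

\begin{proof}
The closure of the image of $\Spec R\to X\times X'$ has function field $KK'$. The morphism lifts to the normalization $Y_0$ of this closure. Let $y$ be the image of the closed point. The map $\widehat\cO_{Y_0,y}\to R$ is surjective, since its composite with $\widehat\cO_{X,x}\to\widehat\cO_{Y_0,y}$ is the identity. Its source is a domain of dimension $n$, as $Y_0$ is normal. So it is an isomorphism. Take a resolution of $Y_0$ which is an isomorphism near $y$.
\end{proof}

The next lemma is the source of rigidity, and it uses $n\geq2$.

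\begin{lemma}\label{bertini}
Let $p\colon Y\to X$ and $q\colon Y\to X'$ be generically finite morphisms of $n$-dimensional smooth projective varieties. Assume that $(p,q)$ is birational onto its image, that $q(y)=x'$, and that $q$ is \'etale at $y$. Let $H$ be a very ample divisor on $X'$ separating any three points. Let $V'$ be the intersection of $r$ general members of $|H|$ through $x'$, where $1\leq r\leq n-1$, and let $V$ be the closure of $q^{-1}(V'\setminus\{x'\})$.

Then $V$ is irreducible and reduced, it passes smoothly through $y$, the map $V\to V'$ has degree $\deg q$, and $p|_V$ is birational onto its image.
\end{lemma}

\begin{proof}
The sections vanishing at $x'$ define a morphism on $Y\setminus q^{-1}(x')$ with $n$-dimensional image. Bertini's theorems \cite[Theorem 3.3.1]{Laz} show that $V$ is irreducible and reduced. It passes smoothly through $y$ because $q$ is \'etale there. The degree is $\deg q$ because $V'$ meets the open set over which $q$ is finite and \'etale.

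Let $y_1\in Y$ be general. Then $p$ is \'etale at $y_1$, and $q$ sends the other points of $p^{-1}(p(y_1))$ to points different from $q(y_1)$ and $x'$. A general $V'$ through $x'$ and $q(y_1)$ avoids these images. The pairs consisting of $r$ members of $|H|$ through $x'$ and a point of $Y\setminus q^{-1}(x')$ above their intersection form an irreducible variety. So for general $V'$ and general $y_1\in V$, the point $y_1$ is the only point of $V$ in its $p$-fiber.
\end{proof}

Finally we recover the ring $R$ from its ideals. We use the fundamental theorem of projective geometry over commutative rings \cite{OS}. For free modules of rank at least three over local rings, it says the following. A bijection between their sets of rank one direct summands which preserves the relation $M_1\subseteq M_2+M_3$ in both directions is induced by a semilinear isomorphism, unique up to a unit.

\begin{lemma}\label{lattice}
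Every isomorphism $\theta$ between the ordered sets of ideals of finite colength of $R$ and $R'$ is induced by a ring isomorphism $R\to R'$.
\end{lemma}

\begin{proof}
The map $\theta$ preserves sums, intersections and lengths. Since $\m I$ is the intersection of the maximal subideals of $I$, we have $\theta(\m I)=\m'\theta(I)$. In particular $\dim R=\dim R'$. By completeness, $\theta(I):=\bigcap_l\theta(I+\m^l)$ extends $\theta$ to an isomorphism between the ordered sets of all ideals, with the same properties.

Fix formal coordinates and $N\geq1$. Call a finite set $S$ of at least three monomials \emph{separated} if $\deg(u/\gcd(u,w))\geq N$ for all distinct $u,w\in S$. Let $I$ be the ideal generated by $S$. The relations among monomials are generated by the pairwise ones, so $M=I/\m^NI$ is free over $R/\m^N$ with basis $S$. The module $M'=\theta(I)/\m'^N\theta(I)$ has the same length and number of generators, so it is free over $R'/\m'^N$.

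The rank one summands of $M$ are the cyclic submodules not contained in $\m M$, and $\theta$ preserves this description. So $\theta$ acts on them by a map which is semilinear over a well-defined isomorphism $\varphi_{N,S}\colon R/\m^N\to R'/\m'^N$. This isomorphism does not change if $S$ is enlarged to another separated set, and it is compatible with lowering $N$. For distinct $u,w\in S$ and $a\in R$, we have
$$
\langle au\rangle=\langle u\rangle\cap(\langle w\rangle+\langle w+au\rangle)
$$
in $M$. Thus the semilinear map also describes $\theta$ on $\langle au\rangle$. Summing, we obtain
\begin{equation}\label{semi}
\theta(\fa I)=\varphi_{N,S}(\fa)\,\theta(I)\qquad\text{for }\fa\supseteq\m^N.
\end{equation}

A monomial of degree $k$ or $k+1$ fails the separation condition with only boundedly many monomials of degree $k$, the bound depending on $n$ and $N$. Since $n\geq2$, for large $k$ every monomial of degree $k$ lies in a separated triple of that degree. Moreover, any two separated triples in degrees $k$ or $k+1$ can be enlarged by one and the same third triple. Hence $\varphi_{N,S}$ is the same for all separated triples of equal, sufficiently large degree. These isomorphisms are compatible as $N$ varies and define $\varphi\colon R\to R'$.

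Summing \eqref{semi} over the triples of degree $k$ gives $\theta(\fa)\m'^k=\varphi(\fa)\m'^k$. So $\theta(\fa)$ and $\varphi(\fa)$ have the same integral closure. Apply this to $\fa=(h)+\m^N$ for all $N$. The principal ideals $\theta((h))$ and $(\varphi(h))$ then have the same value at every divisorial valuation centered at $\m'$. They have the same integral closure, and so they are equal. Every ideal is a sum of principal ideals, so $\varphi$ induces $\theta$.
\end{proof}

\section{Proofs of main results}\label{proofs}

When a formal isomorphism $\varphi$ is given, we use it to identify $R$ with $R'$ and drop it from the notation. If it is algebraic and $W,W'$ are models of $X,X'$, it induces a linear map
$$
T=p_*q^*\colon N^1(W')_\R\longrightarrow N^1(W)_\R,
$$
computed on any smooth projective variety with function field $KK'$ that dominates both models.

\begin{proposition}\label{key}
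Let $D,D'$ be big, and suppose that $\mu(D';v)\leq\mu(D;v)$ for all divisorial valuations $v$ centered at $x$. Then $\varphi$ is algebraic. Moreover, let $W,W'$ be models of $X,X'$, and let $H$ be an ample $\Q$-divisor on $W'$ with $D'-H$ pseudoeffective. Then $D-T(H)$ is pseudoeffective on $W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{hyp}, a smooth formal hypersurface algebraic in $X'$ is algebraic in $X$. So $\varphi$ is algebraic by Proposition~\ref{alg}(1).

We reduce the second assertion to $W=X$ and $W'=X'$. We may replace $W$ by a higher model, since push-forward preserves pseudoeffectivity. We may do the same with $W'$, since the pull-back of $H$ is a limit of ample $\Q$-divisors $H-\delta E$ with $E\geq0$. So assume that $W,W'$ dominate the blow-ups at $x,x'$. Take a general point of the exceptional divisor over $x$ and the corresponding point over $x'$. Near these points $W$ and $W'$ are isomorphic to the blow-ups, and $\varphi$ induces a formal isomorphism between them with the same field $KK'$. Valuations centered at the new point are centered at $x$, so the hypothesis persists. This gives the reduction.

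Let $(Y,y),p,q$ be as in Lemma~\ref{corr}. For $k$ large and divisible, take a general $Z'\in|kH|$ through $x'$. Then
$$
q^*Z'=V+B,
$$
where $V$ is the prime divisor of Lemma~\ref{bertini} and $B$ is the divisorial part of the ideal $\m'\cdot\cO_Y$. Note that $B$ does not depend on $k$. Since $p|_V$ is birational, the prime divisor $Z=p(V)$ has class $kT(H)-p_*B$.

The germ of $V$ at $y$ is a smooth formal hypersurface. Its closure in $X'$ is $Z'$ and its closure in $X$ is $Z$. Lemma~\ref{hyp} and the hypothesis give
$$
\mu(D;Z)\geq\mu(D';Z')\geq 1/k.
$$
So $D-T(H)+\frac1kp_*B$ is pseudoeffective. Let $k\to\infty$.
\end{proof}

\begin{lemma}\label{norm}
Let $p\colon Y\to X$ be a generically finite morphism of degree $d$ between smooth projective $n$-folds, and let $M$ be a semiample $\Q$-divisor on $Y$. Then $\vol(p_*M)\geq d^{\,n-1}M^n$.
\end{lemma}

\begin{proof}
After scaling, we may take $M$ to be a general member of a free linear system. Let $\pi\colon\widehat Y\to X$, of degree $e$, come from a smooth projective model of the Galois closure. Choose it so that the $d$ embeddings of $\C(Y)$ give morphisms $r_i\colon\widehat Y\to Y$ over $X$, each of degree $e/d$.

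Off a closed subset of codimension at least two in $X$, both $p$ and $\pi$ are finite. There $p_*M$ is defined by the norm of an equation of $M$, so $\pi^*p_*M=\sum_i r_i^*M$. As $M$ is general, no $r_i^*M$ has a $\pi$-exceptional component. Hence $\pi^*p_*M\geq\sum_i r_i^*M$ everywhere. The Khovanskii--Teissier inequalities \cite[Theorem 1.6.1]{Laz} now give
$$
e\vol(p_*M)\geq\Big(\sum_i r_i^*M\Big)^n\geq d^{\,n}\,\frac ed\,M^n.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\varphi$ is algebraic, and use Lemma~\ref{corr}. If $G\equiv D'$ is effective, then $p^*p_*q^*G\geq q^*G$ near $y$, since $p$ is \'etale there. So $\mu(D';v)\leq\mu(T(D');v)$ for every $v$ centered at $x$. Hence $\lambda\leq c$ whenever $cD-T(D')$ is big, and $\lambda$ is finite. By symmetry $\lambda'$ is finite too.

Conversely, suppose that $\lambda<\infty$. Proposition~\ref{key}, applied to $\lambda D$ and $D'$, shows that $\varphi$ is algebraic. Let $H$ be an ample $\Q$-divisor on a model of $X'$ with $D'-H$ pseudoeffective. The proposition and Lemma~\ref{norm} give
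$$
\lambda^n\vol(D)\geq\vol(p_*q^*H)\geq d^{\,n-1}d'H^n.
$$
By Fujita approximation \cite[Theorem 11.4.4]{Laz}, the supremum of these $H^n$ is $\vol(D')$. This proves the first inequality. Multiplying it by the symmetric one gives $(\lambda\lambda')^n\geq(dd')^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
$(1)\Rightarrow(2)$: A birational modification away from $x$ does not affect the bodies in question. So this is the implication $(1)\Rightarrow(2)$ of \cite[Theorem A]{CPW} on the common model: big divisors numerically equivalent near $x$ have the same body for every flag centered at $x$.

$(2)\Rightarrow(3)$: Project to the first axis.

$(3)\Rightarrow(1)$: By Theorem~\ref{B}, $\varphi$ is algebraic with $d=d'=1$. The morphisms $p,q$ of Lemma~\ref{corr} are then birational and \'etale at $y$, hence isomorphisms near $y$. Put $g=q\circ p^{-1}$ and identify $y$ with $x$.

Let $D=P+N$ and $D'=P'+N'$ be the divisorial Zariski decompositions on $Y$. We use their basic properties from \cite[Chapter III, \S1]{Nak}, and write $N(\cdot)$ for negative parts. The class of $P'$ is a limit of push-forwards of ample $\Q$-divisors $H$ on models of $Y$ with $D'-H$ pseudoeffective. If $D'$ is rational, these are obtained by perturbing the moving parts of $|mD'|$, divided by $m$. In general one first approximates $D'$ from below, using continuity of the decomposition on the big cone.

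Apply Proposition~\ref{key} with $W=W'$, so that $T$ is the identity. It shows that $D-H$ is pseudoeffective for each such $H$. Hence $D-P'$ is pseudoeffective. Since $N(P')=0$, subadditivity gives $N\leq N(D-P')$. So $P-P'=(D-P')-N$ is pseudoeffective. By symmetry $P\equiv P'$.

We have $\sigma(D;v)=\sigma(P;v)+v(N)$, and likewise for $D'$. Thus $v(N-N')=0$ for every divisorial $v$ centered at $x$. Let $G$ be a prime divisor through $x$, with coefficient $c$ in $N-N'$. Take a log resolution of $G+N+N'$ and of the ideal of $x$. The strict transform of $G$ meets a component $E$ of the fiber over $x$. Blowing up a component of their intersection gives a valuation $v$ centered at $x$ with
$$
0=v(N-N')=\ord_E(N-N')+c=c.
$$
Therefore $N_x=N'_x$, which proves (1).

If $D,D'$ are ample, then $p^*D=P\equiv P'=q^*D'$. So $p$ and $q$ contract the same curves. They have connected fibers and normal targets, so each factors through the other. Hence $g$ is an isomorphism.
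\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{lattice}, $\theta$ is induced by a ring isomorphism $\varphi$. If $\theta$ comes from a formal isomorphism, we take that one. By Lemma~\ref{curve}, a smooth formal curve is algebraic in $X$ if and only if it is algebraic in $X'$, and then its two closures have the same degree with respect to $L$ and $L'$. By Proposition~\ref{alg}(2), after conjugating $X'$ we may assume that $\varphi$ is $\C$-linear and algebraic. Take $(Y,y),p,q$ as in Lemma~\ref{corr}. For every irreducible curve $C\subseteq Y$ passing smoothly through $y$, we have
\begin{equation}\label{degree}
L\cdot p(C)=L'\cdot q(C),
\end{equation}
where the images are reduced.

Let $A$ be an ample integral divisor on $Y$, and let $C$ be a general complete intersection curve through $y$ of members of a large multiple of $A$. By Lemma~\ref{bertini}, applied to $(p,\mathrm{id}_Y)$ and to $(q,\mathrm{id}_Y)$, both $p$ and $q$ are birational on $C$. So \eqref{degree} shows that $M=p^*L-q^*L'$ satisfies $M\cdot A^{n-1}=0$. This holds for every ample $A$, so it is a polynomial identity in $A$. Differentiating gives $M^2\cdot A^{n-2}=0$, and $M\equiv0$ by the Hodge index theorem.

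Now take the curves $V',V$ of Lemma~\ref{bertini} for $(p,q)$ and $r=n-1$. By \eqref{degree},
$$
L'\cdot V'=L\cdot p(V)=p^*L\cdot V=q^*L'\cdot V=d'\,(L'\cdot V').
$$
Thus $d'=1$, and symmetrically $d=1$. As at the end of the previous proof, $g=q\circ p^{-1}$ is an isomorphism with $g^*L'\equiv L$.
\end{proof}

\begin{example}\label{sharp}
Let $Y$ be an abelian variety of dimension $n\geq2$. Let $p\colon Y\to X$ and $q\colon Y\to X'$ be the quotients by subgroups of orders $d$ and $d'$ which meet trivially. They induce a formal isomorphism at the origins, with degrees $d,d'$. Take $D'$ ample and $D=p_*q^*D'$. Translations act trivially on $N^1(Y)$, so $p^*D\equiv d\,q^*D'$. This gives
$$
\vol(D)=d^{\,n-1}d'\vol(D'),\qquad q_*p^*D\equiv dd'D'.
$$
The first paragraph of the proof of Theorem~\ref{B} shows that $\lambda\leq1$ and $\lambda'\leq dd'$. So both inequalities of Theorem~\ref{B} are equalities.
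\end{example}

\begin{remark}
Our hypotheses retain some labeling of the data: a formal isomorphism in Theorem~\ref{A}, and the inclusion relation in Theorem~\ref{C}. We do not know whether the unlabeled set of infinitesimal Okounkov bodies is enough.
\end{remark}

\section{Extension to data of finite order}\label{order}

Say that an $\m$-primary ideal has \emph{order at most $N$} if it contains $\m^N$. Say the same of an infinitesimal flag lying on the blow-up of such an ideal.

\begin{theorem}\label{finite}
For each polynomial $h$ there is an integer $N$ with the following property. Let $L,L'$ be ample line bundles with Hilbert polynomial $h$ on pointed varieties $(X,x),(X',x')$. Suppose that some formal isomorphism $\varphi$ satisfies one of the following:
\begin{enumerate}
\item $\Delta_{Y_\bullet}(L)$ and $\Delta_{\varphi Y_\bullet}(L')$ have Hausdorff distance at most $1/N$ for every infinitesimal flag of order at most $N$.
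\item $|\eps(L;\fa)-\eps(L';\varphi\fa)|\leq1/N$ for every ideal $\fa$ of order at most $N$.
\end{enumerate}
Then there is an isomorphism of complex varieties $g\colon X\to X'$ with $g(x)=x'$ and $g^*L'\equiv L$.
\end{theorem}

\begin{proof}
Suppose that there is a counterexample for every $N$, and mark its data with the index $N$. By Matsusaka's theorem \cite{Mat}, a multiple of the polarization depending only on $h$ embeds all these varieties in a fixed projective space.

Fix a nonprincipal ultrafilter on the positive integers; ``almost all $N$'' refers to it. The ultrapower $\mathbb K$ of $\C$ is algebraically closed of characteristic zero and has the cardinality of the continuum. So it is isomorphic to $\C$, and Theorems~\ref{A} and~\ref{C} hold over it. The sequences of Hilbert points and marked points define pointed varieties $(X,x),(X',x')$ over $\mathbb K$. Let $L,L'$ be the appropriate fractions of their hyperplane classes. For almost all $N$, the same affine coordinates, centered at the marked points, are local parameters. The sequences of Taylor coefficients of the $\varphi_N$ then define a formal isomorphism $\varphi$ over $\mathbb K$.

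Finitely many algebraic objects over $\mathbb K$ are defined over a finitely generated subring $B$. The inclusion $B\subseteq\mathbb K$ is represented by homomorphisms $B\to\C$ for almost all $N$. Almost all of the resulting points lie in any given nonempty open subset of $\Spec B$. So every property that spreads out from the generic point holds for almost all $N$.

An $\m$-primary ideal $\fa$ on $X$ specializes in this way to ideals $\fa_N$ of bounded order, and $\varphi\fa$ specializes to $\varphi_N\fa_N$. The same holds for infinitesimal flags and their valuations $v=\ord_{Y_1}$, because their transport involves only a finite jet of $\varphi$. We claim that, along the ultrafilter,
$$
\eps(L;\fa)=\lim\eps(L_N;\fa_N),\qquad \mu(L;v)=\lim\mu(L_N;v_N).
$$
Let $t>0$ be rational. If $t<\eps(L;\fa)$, then $L-tE$ is ample on the blow-up. If $t>\eps(L;\fa)$, it is negative on some curve. If $t<\mu(L;v)$, then $L-tY_1$ is the sum of an ample and an effective $\Q$-divisor class. If $t>\mu(L;v)$, this class is not pseudoeffective. By \cite{BDPP} it is then negative on a complete intersection of very ample divisors on some model. All four properties spread out, which proves the claim. The same limits hold on $X'$.

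One of the hypotheses (1), (2) holds for almost all $N$. In the first case $\varphi$ preserves $\mu$, and $\sigma$ vanishes on ample divisors, so Theorem~\ref{A} applies. In the second case Theorem~\ref{C} applies. We obtain an isomorphism $g\colon(X,x)\to(X',x')$ over $\mathbb K$ with $g^*L'\equiv L$. This also spreads out, since numerical triviality is constant in a smooth projective family over a connected base. So the conclusion holds for almost all $N$, a contradiction.
\end{proof}

The proof gives no explicit value of $N$.

\end{document}
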